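\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title[Self-avoiding walkers with a common memory]{Superdiffusivity and persistence of ``true'' self-avoiding walkers with a common memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B.\,T\'oth and W.\,Werner \cite{TW02} introduced a system of ``true'' self-avoiding walkers on $\Z$ which are repelled by their joint edge local time. Formal hydrodynamics and simulations indicate that finitely many such walkers spread like $t^{2/3}$. For one walker this follows from a Ray--Knight theorem, but the Markov property behind that theorem is lost when a second walker is added. We replace it by two Ray--Knight inequalities, one of which compares the local time with last passage percolation. For every number $N$ of walkers and every adapted order of moves, we prove that the system is recurrent and that after $n$ steps its range and local time are of order $n^{2/3}$ and $n^{1/3}$. We also prove that the persistence exponent of the last surviving walker is $1/3$, as recently predicted, and obtain the conjectured width $N^{1/3}t^{2/3}$ as a lower bound.
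\end{abstract}

\maketitle

\section{Introduction and main results}

The ``true'' self-avoiding walk (TSAW) of \cite{APP83} is pushed away from the places which it has visited most. For the version on $\Z$ with bond repulsion, B.\,T\'oth \cite{T95} showed that the correct scales after $n$ steps are $n^{2/3}$ for the position and $n^{1/3}$ for the local time. His proof rests on a Ray--Knight theorem: at suitable stopping times the local time profile is a Markov chain in the space variable. The scaling limit was constructed in \cite{TW98}, and convergence to it was proved in \cite{KP25}.

In \cite{TW02}, B.\,T\'oth and W.\,Werner proposed to let many walkers share one local time. They pictured the walkers as bricklayers and the local time as a wall, and formally derived hydrodynamic equations which are invariant under the same $2/3$ scaling. A.\,C.\,Maggs \cite{M25} predicted, and observed in simulations, that $N$ bricklayers started together cover a distance of order $N^{1/3}t^{2/3}$ in time $t$. The authors of \cite{PBBV26} argued, again with numerical support, that near an absorbing site the persistence exponent of the last survivor does not depend on $N$. They gave a Ray--Knight representation for several walkers whose response to the local time saturates. They also pointed out that no such representation is available for the TSAW, for which their simulations show that exit probabilities depend on the order of moves. Rigorous results on walkers with a common memory are available for reinforced walks \cite{K08,GMR23}. For the TSAW with $N\ge2$ we know of no proof of the exponent $2/3$, or even of recurrence.

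In this article we determine the growth exponents and the persistence exponent for every $N$. We do not try to find the law of the wall. Instead we bound the wall from both sides, path by path, in terms of coalescing random walks which do not depend on the order of moves.

\subsection{Model description}
Fix $N\in\N$ and a non-decreasing, non-constant function $p:\Z\to(0,1)$ such that $p(z)+p(-z)=1$. The classical TSAW corresponds to $p(z)=(1+e^{-\beta z})^{-1}$, $\beta>0$. Let $X_n=(X^1_n,\dots,X^N_n)$ be the positions of the walkers after $n$ steps, with $X_0=(0,\dots,0)$. Let $\ell_n(x)$ be the number of these steps which cross the edge $\{x,x+1\}$, and put
\[
 z_n(x)=\ell_n(x-1)-\ell_n(x).
\]
At step $n+1$ one walker is selected. If it is at $x$, it jumps to $x+1$ with conditional probability $p(z_n(x))$ and to $x-1$ otherwise. The selection may be any function of $X_0,\dots,X_n$ and of independent auxiliary randomness. We call such a rule a {\em schedule}. Cyclic order and uniform random choice are the simplest examples.

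The model of \cite{TW02,M25} runs in continuous time. Each walker at $x$ jumps to $x\pm1$ at rate $r(\pm z(x))$, where $r:\Z\to(0,\infty)$ is non-decreasing and non-constant. Its jump chain is of the above form with $p(z)=r(z)/(r(z)+r(-z))$.

We measure the width and the height of the wall by
\[
 M_n^\pm=\max_{k\le n,\ i\le N}(\pm X_k^i),\qquad R_n=M_n^+\vee M_n^-,\qquad H_n=\max_x\ell_n(x).
\]
Since $\sum_x\ell_n(x)=n$, we have
\begin{equation}\label{area}
 n\le 2R_nH_n.
\end{equation}

\subsection{Main results}
Our first theorem identifies the scales.

\begin{theorem}\label{main}
For every $N$ and every schedule the following hold.
\begin{enumerate}[(a)]
\item Almost surely, every edge is crossed infinitely often, $R_n=n^{2/3+o(1)}$, and $H_n=n^{1/3+o(1)}$.
\item Each of $n^{-2/3}M_n^+$, $n^{-2/3}M_n^-$, $n^{-1/3}H_n$, and $n^{-1/3}\ell_n(0)$ is bounded away from $0$ and $\infty$ in probability as $n\to\infty$.
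\item The functions $(t,x)\mapsto n^{-1/3}\ell_{nt}(n^{2/3}x)$, with $\ell$ interpolated linearly in each variable, are tight in $C([0,\infty)\times\R)$ with the topology of locally uniform convergence.
\end{enumerate}
\end{theorem}

A walker which makes $k$ of the first $n$ steps crosses at least $k/H_n$ different edges. Hence, under the cyclic or the uniform schedule, the range of each individual walker is also of order $n^{2/3}$. The next theorem gives tail bounds with explicit dependence on $N$.

\begin{theorem}\label{tails}
There are $c,C>0$, depending only on $p$, such that for every $N$, every schedule, and every $\lambda\ge CN^{1/3}$,
\begin{align}
 P(R_n\ge\lambda n^{2/3})&\le Ce^{-c\lambda^3}, && n\ge1,\label{Rtail}\\
 P(H_n\ge\lambda n^{1/3})&\le Ce^{-c\lambda^3}+Ce^{-n^{1/6}}, && n\ge N^6.\label{Htail}
\end{align}
\end{theorem}

The cubic exponents agree with the tails of the limiting process for one walker \cite{DT13}. With $t=n/N$ steps per walker, \eqref{Htail} and \eqref{area} say that the height is at most $CN^{2/3}t^{1/3}$ and the width is at least $cN^{1/3}t^{2/3}$. These are the orders predicted in \cite{M25}. For the continuous time model, whose rates may be unbounded, we obtain the following.

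\begin{corollary}\label{cont}
Let $n(t)$ be the number of jumps by time $t$ in the continuous time model. For every $N$, the variables $t^{-2/3}M^\pm_{n(t)}$ and $t^{-1/3}H_{n(t)}$ are bounded away from $0$ and $\infty$ in probability as $t\to\infty$. Moreover, there are $c,C>0$, depending only on $r$, such that
\[
 P\big(R_{n(t)}\ge cN^{1/3}t^{2/3}\big)\ge1-Ce^{-N}\qquad\text{for all } t\ge CN^5.
\]
\end{corollary}

Our last result confirms, for the TSAW, the prediction of \cite{PBBV26} on the last survivor.

\begin{theorem}\label{pers}
Fix $N,g\in\N$, and let $\mathcal T$ be the first time at which all walkers are at $-g$. Suppose that before time $\mathcal T$ the schedule never selects a walker located at $-g$. Then
\[
 P(\mathcal T>n)=n^{-1/3+o(1)}\qquad\text{as }n\to\infty.
\]
\end{theorem}

Let us indicate where the difficulty lies. The jumps from a site $x$ are generated by an urn, whose bias depends on how many walkers are currently to the right of $x$. This number is determined by the history of the whole system, so different sites are dependent. The resulting error in the slope of the wall is at most of order $N$ at each site. This bound is far too weak: we are looking for a height of order $n^{1/3}$ over $n^{2/3}$ sites. We show that the errors do not accumulate. On any interval, the wall can descend faster than the random walks of the one-walker theory only at $N$ exceptional sites, and at each of them it gains very little. The best choice of these sites is a last passage problem with $N$ lines.

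\begin{remark}[open problems]
We do not prove the upper bound on the width with the conjectured dependence on $N$. Estimate \eqref{Rtail} gives $CNt^{2/3}$ rather than $CN^{1/3}t^{2/3}$. We also do not identify the limit points in Theorem~\ref{main}(c). In view of the simulations in \cite{PBBV26}, they are expected to depend on the schedule.
\end{remark}

\subsection{Organization of the paper}
In Section~\ref{sec:growth} we state the two Ray--Knight inequalities and deduce Theorems~\ref{main} and~\ref{tails}. Theorem~\ref{pers} is proved in Section~\ref{sec:pers}. Section~\ref{sec:urn} studies the urn at one site and contains the proofs of both inequalities and of Corollary~\ref{cont}. Three technical lemmas are proved in Appendix~\ref{app}.

\subsection{Notation}
We write $\N_0=\N\cup\{0\}$, and $[a,b]$ denotes an interval of integers when it refers to sites. Constants $c,C>0$ may change from line to line and depend only on $p$, unless we say otherwise. The mirror image of our system is a system of the same kind with another schedule, and ``by symmetry'' refers to this fact. We put
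\[
 K_n(x)=\#\{i:X^i_n>x\},\qquad m_n(x)=\max_{k\le n}K_k(x).
\]
Both are non-increasing in $x$, and $1\le m_n(x)\le N$ for $x<M_n^+$.

\section{Growth of the wall: proofs of Theorems~\ref{main} and~\ref{tails}}\label{sec:growth}

We first state the tools, whose proofs are postponed.

\medskip
\noindent(i) \textbf{A lower bound on the wall.}
Given non-decreasing maps $\Phi_x:\N_0\to\N_0$, $x\ge1$, with $\Phi_x(0)=0$, define the {\em line} started from $(a,y)\in\N_0^2$ by
\[
 Y^{a,y}(a)=y,\qquad Y^{a,y}(x)=\Phi_x\big(Y^{a,y}(x-1)\big),\quad x>a.
\]
The lines below are the Ray--Knight chains of a single TSAW \cite{T95}.

\begin{proposition}\label{lower}
The walkers can be constructed together with i.i.d.\ maps $(\Phi_x)_{x\ge1}$ as above, whose law depends only on $p$, so that a.s.\ for all $n$:
\begin{enumerate}[(a)]
\item if $0\le a<b$ and $m_n(a)=m_n(b)\ge1$, then $Y^{a,y}(b)>0$ for every $y>\ell_n(a)$;
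\item if $m_n(0)=1$ and $\ell_n(0)=2$, then $\ell_n(x)=2Y^{0,1}(x)$ for all $x\ge0$.
\end{enumerate}
The maps are independent of the evolution of the system up to the first visit to site $1$.
\end{proposition}

\begin{lemma}\label{lines}
For all $y,d,L\in\N$,
\begin{align}
 P\big(Y^{0,y}(d)>0\big)&\le C_\alpha\big(y/\sqrt d\big)^{\alpha}, &&\alpha\in(0,1),\label{surv}\\
 P\Big(\sup_xY^{0,1}(x)\ge L\Big)&\ge c_\alpha L^{-\alpha}, &&\alpha\in(1,2).\label{reach}
\end{align}
\end{lemma}

\medskip
\noindent(ii) \textbf{An upper bound on the oscillation of the wall.}
The next proposition is the main estimate of the paper. It says that over a distance $d$ the wall varies by at most order $\sqrt{Nd}$, at all times simultaneously.

\begin{proposition}\label{upper}
Let $a<b$ be integers, $d=b-a$, $n\in\N$, and $\mu\ge N+\log(n+d)$. Let $y,y'\in\R$ satisfy $v:=y-y'\ge CN\mu$. Then
\begin{multline*}
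 P\big(\ell_T(x)\ge y\text{ and }\ell_T(x')\le y'\text{ for some }T\le n\text{ and }x,x'\in[a,b]\big)\\
 \le\exp\Big(CN-c\min\Big\{\frac{v^2}{d},v\Big\}\Big)+Ce^{-\mu}.
\end{multline*}
\end{proposition}

\subsection{Proof of Theorem~\ref{tails}}

\begin{proof}[Proof of \eqref{Rtail}]
By symmetry it suffices to bound $P(M_n^+\ge w)$ for $w=\lceil\lambda n^{2/3}\rceil$, and we may assume that $w\le n$. Put
\[
 y=\lfloor32n/w\rfloor+1\le33n/w,\qquad d=\kappa y^2,\qquad q=\lfloor(w-1)/(2d)\rfloor,
\]
where the integer $\kappa$ is chosen below. Consider the blocks $[2kd,2(k+1)d]$, $0\le k<q$. Call the $k$-th block {\em good} if $Y^{x,y}(x+d)=0$ for at least $d/2$ of the sites $x\in[2kd,2kd+d-1]$. These events are independent. By \eqref{surv} with $\alpha=1/2$ and Markov's inequality, a block fails to be good with probability at most $C\kappa^{-1/4}$. We fix $\kappa$ so that this is at most $(2e)^{-2}$. Then at least $q/2$ blocks are good, except on an event of probability at most $2^q(2e)^{-q}=e^{-q}$.

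We have $q+1\ge w/(2d)\ge c\lambda^3$. Hence $q\ge4N$ if the constant in the assumption on $\lambda$ is large enough, and then $w\le4dq$.

Suppose that $M_n^+\ge w$ and that at least $q/2$ blocks are good. On $[0,w-1]$ the function $m_n$ is non-increasing with values in $\{1,\dots,N\}$, so it is constant on all but at most $N-1$ blocks. Thus it is constant on at least $q/4$ good blocks. By Proposition~\ref{lower}(a), the first half of each of them contains at least $d/2$ sites with $\ell_n(x)\ge y$. This gives $n\ge qdy/8\ge wy/32>n$, a contradiction. Therefore $P(M_n^+\ge w)\le e^{-q}\le Ce^{-c\lambda^3}$.
\end{proof}

\begin{proof}[Proof of \eqref{Htail}]
Put $y=\lambda n^{1/3}$. We may assume that $1\le y\le n$, so that $d:=\lceil2n/y\rceil\le3n/y$. Suppose that $R_n<\lambda n^{2/3}$ and $\ell_n(x)\ge y$. Since the wall has area $n$, there is $x'\in[x+1,x+d]$ with $\ell_n(x')\le y/2$. Both $x$ and $x'$ lie in one of the intervals $[kd,(k+2)d]$ with $|k|\le\lambda^2+1$.

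We apply Proposition~\ref{upper} to each of these intervals with $v=y/2$ and $\mu=6n^{1/6}$. Its assumptions hold because $N\le n^{1/6}$ and $\lambda\ge C$. Since $v^2/(2d)\ge\lambda^3/24$, we get
\[
 P(H_n\ge y)\le P(R_n\ge\lambda n^{2/3})+C\lambda^2\Big(e^{CN-c\lambda^3}+e^{CN-c\lambda n^{1/3}}+e^{-6n^{1/6}}\Big).
\]
Both $\lambda^3$ and $\lambda n^{1/3}$ exceed a large multiple of $N$, and $\lambda\le n$. So \eqref{Htail} follows from \eqref{Rtail}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Here $N$ is fixed, and Proposition~\ref{upper} is always used with $\mu=\log^2n$ and $n$ large.

\begin{proof}[Proof of (c)]
Fix $t_0\in\N$ and $\varepsilon,\eta\in(0,1)$. By Theorem~\ref{tails} there is $\lambda\ge1$ such that, for large $n$, with probability at least $1-\eta$ we have $R_{nt_0}\le\lambda n^{2/3}$ and $H_{nt_0}\le\lambda n^{1/3}$. Let $\delta\in(0,1)$, and suppose that on this event
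\begin{equation}\label{osc}
 \ell_T(x)-\ell_T(x')\ge2\varepsilon n^{1/3}\quad\text{for some }T\le nt_0\text{ and }|x-x'|\le\delta n^{2/3}.
\end{equation}
Then $x$ and $x'$ lie in one of $C\lambda/\delta$ fixed intervals of length at most $3\delta n^{2/3}$. Also, two consecutive multiples of $\varepsilon n^{1/3}$ lie between $\ell_T(x')$ and $\ell_T(x)$. By Proposition~\ref{upper}, the upper limit of the probability of \eqref{osc} is at most
\[
 \eta+C\lambda^2(\delta\varepsilon)^{-1}\exp(CN-c\varepsilon^2/\delta),
\]
which is less than $2\eta$ for small $\delta$.

If \eqref{osc} fails and $T\le T'\le nt_0$, then $\ell_{T'}-\ell_T$ is non-negative, has sum $T'-T$, and varies by at most $4\varepsilon n^{1/3}$ over a distance $\delta n^{2/3}$. It is therefore bounded by $(4\varepsilon+(T'-T)/(\delta n))n^{1/3}$. This controls the modulus of continuity in both variables. As $\ell_0\equiv0$, tightness follows.
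\end{proof}

\begin{proof}[Proof of (b)]
Theorem~\ref{tails} and \eqref{area} give all upper bounds, as well as the lower bounds for $R_n$ and $H_n$. We next bound $\ell_n(0)$ from below. By (c), $n^{-1/3}(\ell_n(0)-\ell_n(-1))\to0$ in probability. By symmetry and the lower bound on $R_n$, it is thus enough to show that for every $\delta>0$,
\begin{equation}\label{origin}
 \lim_{\varepsilon\to0}\limsup_{n\to\infty}P\big(M_n^+>\delta n^{2/3},\ \ell_n(0)\le\varepsilon n^{1/3}\big)=0.
\end{equation}
For $\rho\in(0,1)$, $\kappa>0$, and $0\le k\le N$, let $b_k=\lfloor\delta\rho^kn^{2/3}\rfloor$ and $y_k=\lceil\varepsilon n^{1/3}+\kappa\sqrt{b_k}\,\rceil$. On the event in \eqref{origin}, the monotone sequence $m_n(b_0),\dots,m_n(b_N)$ takes values in $\{1,\dots,N\}$. So $m_n(b_k)=m_n(b_{k-1})$ for some $k\ge1$. By Proposition~\ref{lower}(a), either $\ell_n(b_k)\ge y_k$ or $Y^{b_k,y_k}(b_{k-1})>0$. By Proposition~\ref{upper} on $[0,b_k]$ and \eqref{surv}, the upper limit in \eqref{origin} is at most
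\[
 Ne^{CN-c\kappa^2}+C\sum_{k=1}^N\bigg(\frac{\varepsilon+\kappa\sqrt{\delta\rho^k}}{\sqrt{\delta\rho^{k-1}(1-\rho)}}\bigg)^{1/2}.
\]
Letting $\varepsilon\to0$, then $\rho\to0$, and then $\kappa\to\infty$ proves \eqref{origin}.

Finally, $\ell_n$ vanishes at $M_n^+$ and at $-M_n^--1$. So the lower bounds for $M_n^\pm$ follow from the one for $\ell_n(0)$ and from (c).
\end{proof}

\begin{proof}[Proof of (a)]
By (b) and (c), $\ell_n(x)\to\infty$ in probability for each $x$. By monotonicity this holds almost surely. The exponents follow from Theorem~\ref{tails} with $\lambda=\log n$, the Borel--Cantelli lemma, and \eqref{area}.
\end{proof}

\section{The last survivor: proof of Theorem~\ref{pers}}\label{sec:pers}

In this section constants may also depend on $N$, $g$, and $\alpha$. We call a sequence of events {\em negligible} if its probabilities decay faster than every power of $n$.

\begin{proof}[Proof of the upper bound]
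On $\{\mathcal T>n\}$ we have $\ell_n(-g-1)=0$. Apply Proposition~\ref{upper} on each interval $[-g-1,x]$ with $\mu=\log^2n$. We find that, outside a negligible event, $\mathcal T>n$ implies
\begin{equation}\label{env}
 \ell_n(x)<y(x):=\big\lceil\sqrt{x+g+1}\,\log^3n\big\rceil\qquad\text{for all }x\in[-g,n].
\end{equation}
Summing over $x<M_n^+$ gives $M_n^+>2^q$, for a deterministic integer $q$ with $2^q=n^{2/3+o(1)}$.

The function $m_n$ is constant on all but at most $N-1$ of the blocks $[2^k,2^{k+1}]$, $0\le k<q$. Remove the exceptional blocks. The others form at most $N$ disjoint intervals $[2^i,2^{i'}]$, on each of which $m_n$ is constant, and $\sum(i'-i)\ge q-N$. By \eqref{env} and Proposition~\ref{lower}(a), for each of these intervals the line started from $(2^i,y(2^i))$ is positive at $2^{i'}$.

For a fixed family of intervals these events are independent. By \eqref{surv} their probabilities are at most $C2^{-\alpha(i'-i)/2}\log^3n$. There are at most $(q+1)^N$ families. Hence, for every $\alpha\in(0,1)$,
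\[
 P(\mathcal T>n)\le(C\log n)^{4N}2^{-\alpha q/2}+o(n^{-1})=n^{-\alpha/3+o(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $F$ be the following event: every selected walker jumps to the left until $N-1$ walkers are at $-g$, and then the remaining walker jumps to the right until it reaches $1$. This prescribes the directions of a bounded number of steps, so $P(F)\ge c$. By Proposition~\ref{lower}, $F$ is independent of $Y^{0,1}$.

On $F\cap\{\mathcal T\le n\}$ the last walker returns to $0$ by time $n$. Proposition~\ref{lower}(b), applied at its first return, gives $H_n\ge\sup_xY^{0,1}(x)$. Take $L=\lceil n^{1/3}\log n\rceil$. By \eqref{reach}, for every $\alpha\in(1,2)$,
\[
 cL^{-\alpha}\le P(\mathcal T>n)+P(H_n\ge L).
\]
The last event is negligible by \eqref{Htail}. Letting $\alpha\downarrow1$ completes the proof.
\end{proof}

\section{The urn at one site and the Ray--Knight inequalities}\label{sec:urn}

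Let $h_n(x)$ be the number of jumps from $x+1$ to $x$ among the first $n$ steps. The number of jumps from $x$ to $x+1$ is then $h_n(x)+K_n(x)-K_0(x)$. Therefore
\begin{equation}\label{ellh}
 h_n(x)+K_n(x)\ \text{ is non-decreasing in }n,\qquad \ell_n(x)=2h_n(x)+K_n(x)-K_0(x).
\end{equation}
Define
\[
 \Delta_n(x)=h_n(x)+K_n(x)-h_n(x-1).
\]
This quantity starts from $K_0(x)=N\ind{x<0}$. It increases by one at each right jump from $x$, decreases by one at each left jump from $x$, and does not change otherwise. By \eqref{ellh},
\begin{equation}\label{slope}
 z_n(x)=K_n(x-1)+K_n(x)-2\Delta_n(x)-N\ind{x=0}.
\end{equation}

For $j\in\Z$, we say that a jump from $x$ is {\em above rank $j$} if $z(x)\ge1-2(\Delta(x)-j)$ just before the jump. We say that it is {\em below rank $j$} if the reverse weak inequality holds. When a walker is at $x$, we have $K(x-1)\ge K(x)+1$. So \eqref{slope} gives the following rules, where $K$ is evaluated just before the jump.
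\begin{itemize}
\item[(R1)] A jump from $x\ne0$ with $K(x)\ge j$ is above rank $j$.
\item[(R2)] A jump from $x\ne0$ with $K(x-1)\le j+1$ is below rank $j$.
\item[(R3)] Every jump from every site is above rank $-N$ and below rank $N$.
\end{itemize}

\medskip
\noindent\textbf{Construction with exponential clocks.}
The $u$-th {\em run} at $x$ consists of the jumps from $x$ after its $(u-1)$-th left jump, up to and including the $u$-th one. Let $\cE(x,u)$, $x,u\in\Z$, be i.i.d.\ exponential variables of mean one, independent of the randomness of the schedule. We let a jump in the $u$-th run at $x$ go to the left exactly when the sum of $-\log p(z)$ over the jumps of this run, the present one included, exceeds $\cE(x,u)$. Here each $z$ is the value of $z(x)$ just before the jump in question. By the lack of memory of the exponential law, this produces the correct dynamics for every schedule.

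Put $p_i=p(1-2i)$ and $\nu_i=-\log p_i$, and let
\[
 \Psi(s,e)=\min\{i\ge s:\nu_s+\dots+\nu_i>e\}-1.
\]
Since $\nu_i$ is positive and non-decreasing in $i$,
\begin{equation}\label{mono}
 s-1\le\Psi(s,e)\le\Psi(s+1,e)\le\Psi(s,e)+1.
\end{equation}
The {\em urn chain} is defined by $S_u=\Psi(S_{u-1},\cE_u)$ with i.i.d.\ exponential clocks $\cE_u$. This is the chain which appears for a single walker. Estimates of the following type go back to \cite{T95,TV08}, and we give a proof in Appendix~\ref{app}.

\begin{lemma}\label{chain}
There is $\theta>0$ such that the following hold.
\begin{enumerate}[(a)]
\item If $S_0=s$, then $\sup_uE e^{\theta|S_u|}\le Ce^{\theta|s|}$. The chain has a symmetric stationary law $\pi$ with variance $\sigma^2>0$ and $\sum_s\pi(s)e^{\theta|s|}<\infty$.
\item The chains started from all points of $[-A,A]$ and driven by the same clocks agree at time $u$ with probability at least $1-Ce^{\theta A-cu}$.
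\item If $S_0=0$, then $|ES_u|\le Ce^{-cu}$ and $ES_u^2\to\sigma^2$.
\end{enumerate}
\end{lemma}

Let $D(x,u)$ be the value of $\Delta(x)$ just after the $u$-th left jump from $x$, and $D(x,0)=\Delta_0(x)$. The point of the construction is that the next lemma holds for all ranks with the same clocks.

\begin{lemma}\label{comp}
Let $j\in\Z$ and $\psi=\Psi(D(x,u-1)-j,\cE(x,u))$.
\begin{enumerate}[(a)]
\item If the $u$-th run at $x$ is completed and all its jumps are above rank $j$, then $D(x,u)-j\ge\psi$.
\item Suppose that all jumps made so far in this run are below rank $j$. Then $\Delta(x)-j\le\psi+1$ as long as the run is not completed, and $D(x,u)-j\le\psi$ if it is.
\end{enumerate}
\end{lemma}

\begin{proof}
Before the successive jumps of the run, $\Delta(x)-j$ takes the values $s,s+1,\dots$, where $s=D(x,u-1)-j$. The jump made at value $i$ adds at most $\nu_i$ to the sum in case (a), and at least $\nu_i$ in case (b). Thus the left jump is made at a value at least $\psi+1$ in case (a), and at most $\psi+1$ in case (b). It lowers the value by one.
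\end{proof}

Let $S^\pm(x,\cdot)$ be the urn chains driven by $\cE(x,1),\cE(x,2),\dots$ and started from $\Delta_0(x)\mp N$. By (R3), Lemma~\ref{comp}, and \eqref{mono}, whenever exactly $u-1$ left jumps from $x$ have been made,
\begin{equation}\label{sandwich}
 S^-(x,u-1)-N\le\Delta(x)\le S^+(x,u)+N+1.
\end{equation}

\subsection{Proof of Proposition~\ref{lower}}
For $x\ge1$, let $S(x,\cdot)$ be the urn chain started from $0$ and driven by $\cE(x,1),\cE(x,2),\dots$, and put
\[
 \Phi_x(u)=u+S(x,u).
\]
These maps are i.i.d.\ and vanish at $0$, and they are non-decreasing by \eqref{mono}. Up to its first visit to $1$, the system uses only the clocks at sites $x\le0$. This gives the claimed independence.

(a) Let $m=m_n(a)$, and choose $T\le n$ with $K_T(b)=m$. Fix $x\in[a+1,b]$. By the monotonicity of $K$ in the space variable, $K_T(x)=m$ and $K_k(x-1)\le m$ for all $k\le T$. By (R2), all jumps from $x$ up to time $T$ are below rank $m-1$. Also $D(x,0)-(m-1)\le0$. Put $u=h_T(x-1)$. Lemma~\ref{comp}(b), \eqref{mono}, and induction over the runs give
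\[
 \Delta_T(x)-(m-1)\le S(x,u+1)+1.
\]
Since $\Delta_T(x)=h_T(x)+m-u$, this reads
\[
 h_T(x)+1\le\Phi_x\big(h_T(x-1)+1\big).
\]
If $y>\ell_n(a)$, then $y\ge h_T(a)+1$. By induction on $x$ we get $Y^{a,y}(b)\ge h_T(b)+1>0$.

(b) Let $x\ge1$. By (R1) and (R2), every jump from $x$ up to time $n$ is both above and below rank $0$. Hence $D(x,u)=S(x,u)$ for the completed runs. As $K_n(0)=0$, the last jump from $x$, if there is one, went to the left. Therefore $h_n(x)=\Phi_x(h_n(x-1))$. It remains to note that $h_n(0)=1$ and that $\ell_n=2h_n$ on $\N_0$.\qed

\subsection{Proof of Proposition~\ref{upper}}
We compare the wall with paths which follow coalescing random walks and are allowed $N$ small downward jumps. The relation between such paths and last passage percolation was used by B.\,Vet\H o and B.\,Vir\'ag \cite{VV23} in their study of web distances, and Step~3 below is a version of it.

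Let $W_1,\dots,W_N$ be independent random walks with step law $\pi$, and put
\[
 \cL_N(d)=\max_{0\le x_0\le\dots\le x_N\le d}\ \sum_{j=1}^N\big(W_j(x_j)-W_j(x_{j-1})\big).
\]

\begin{lemma}\label{lpp}
For all $N,d\in\N$ and $v>0$ we have $P(\cL_N(d)\ge v)\le\exp\big(CN-c\min\{v^2/d,v\}\big)$.
\end{lemma}

The proof is given in Appendix~\ref{app}. By symmetry, it is enough to prove Proposition~\ref{upper} for the event in which the high point $x$ is to the left of the low point $x'$.

\medskip
{\em Step 1: a good event.}
Let $A=\lceil C_1\mu\rceil$ and $B=C_2A$, where $C_1\ge1$ and the integer $C_2\ge3$ are large constants. For $x,u\in\Z$, start an urn chain from a variable of law $\pi$, chosen independently for each $(x,u)$. Drive it by $\cE(x,u-B+1),\dots,\cE(x,u)$, and call its final value $\xi(x,u)$. Then each $\xi(x,u)$ has law $\pi$, and the families $\xi(x,\cdot)$ are independent for different $x$. For fixed $x$, variables whose indices $u$ are at mutual distance at least $B$ are independent.

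Consider the following two conditions.
\begin{itemize}
\item[(G1)] $|\Delta_k(x)|\le A$ for all $x\in\Z$ and $k\le n$.
\item[(G2)] For all $|x|\le n$ and $1\le u\le n$, every urn chain started in $[-2A,2A]$ and driven by $\cE(x,u-B+1),\dots,\cE(x,u)$ ends at $\xi(x,u)$.
\end{itemize}
By \eqref{sandwich} and Lemma~\ref{chain}, the probability that one of them fails is at most
\[
 Cn^2\big(e^{3\theta N-\theta A}+e^{2\theta A-cB}\big).
\]
This is at most $Ce^{-\mu}$ if $C_1$ and $C_2$ are large. Since $N\le A$, (G1) implies
\begin{equation}\label{grad}
 |h_k(x)-h_k(x-1)|\le2A\qquad\text{for all }x\in\Z,\ k\le n.
\end{equation}

\medskip
{\em Step 2: splitting the wall into layers.}
This step is deterministic. Assume (G1) and (G2), and fix $T\le n$. For $-1\le j\le N-1$ define
\[
 \tau_j(x)=\max\{k\le T:K_k(x)\le j\},\qquad G_j(x)=h_{\tau_j(x)}(x),
\]
where $\max\varnothing=0$. After each jump from $x+1$ to $x$ we have $K(x)\le N-1$. Hence
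\[
 0=G_{-1}(x)\le G_0(x)\le\dots\le G_{N-1}(x)=h_T(x).
\]
Moreover, $\tau_j(x-1)\le\tau_j(x)$, so \eqref{grad} gives
\begin{equation}\label{crude}
 G_j(x)\ge G_j(x-1)-2A.
\end{equation}
The key claim is that a layer can fall below a random walk only where it is thin. More precisely, for $x\ne0$, $0\le j\le N-1$, and $u\in\Z$,
\begin{equation}\label{key}
 G_{j-1}(x)+2B<u\le G_j(x-1)\quad\Longrightarrow\quad G_j(x)\ge u+\xi(x,u).
\end{equation}

To prove it, let $s=\tau_{j-1}(x)$ and $t=\tau_j(x-1)$. Since $h_t(x-1)\ge u>0$, the $u$-th left jump from $x$ is made by time $t$. In particular $|x|\le n$, $u\le n$, and $t>0$, and therefore $K_t(x)\le K_t(x-1)\le j$. On the other hand, by \eqref{grad},
\[
 h_s(x-1)\le G_{j-1}(x)+2A<u-B.
\]
So the $(u-B)$-th left jump from $x$ is made after time $s$. At all times in $(s,T]$ we have $K(x)\ge j$. By (R1), all jumps in the runs $u-B+1,\dots,u$ at $x$ are above rank $j$.

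By (G1), $D(x,u-B)-j\in[-2A,2A]$. Lemma~\ref{comp}(a), \eqref{mono}, and (G2) now give $D(x,u)-j\ge\xi(x,u)$. Just after the $u$-th left jump, $h(x)+K(x)$ equals $u+D(x,u)$. By \eqref{ellh},
\[
 G_j(x)\ge h_t(x)\ge u+D(x,u)-K_t(x)\ge u+\xi(x,u).
\]
This proves \eqref{key}. Note that the rank $j$ has cancelled, so that no error is made at the site $x$.

\medskip
{\em Step 3: comparison curves.}
Let $\bar y=\lceil(y-N)/2\rceil$. We define $V_j(x)$ and $\Gamma_j(x)$ for $0\le j\le N-1$ and $x\in[a,b]$ by recursion in $x$. Put $V_N\equiv0$ and $V_j(a)=0$, and let
\begin{align*}
 \Gamma_j(x)&=\bar y-3B(N-1-j)-2B\ind{x\ge0}-V_j(x), &&x\ge a,\\
 \omega_j(x)&=\xi\big(x,\Gamma_j(x-1)\big), &&x>a,\\
 V_j(x)&=\max\big\{V_j(x-1)-\omega_j(x),\ V_{j+1}(x)\big\}, &&x>a.
\end{align*}
These curves depend neither on $T$ nor on the schedule. Since $V_j\ge V_{j+1}\ge0$, we have $\Gamma_{N-1}\le\bar y$ and $\Gamma_{j-1}\le\Gamma_j-3B$.

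The values $\Gamma_j(x-1)$ are functions of $\xi(x'',\cdot)$, $x''<x$, and are at mutual distance at least $3B$. By Step~1, the variables $\omega_j(x)$ are therefore i.i.d.\ with law $\pi$. Solving the recursion gives
\[
 V_j(x)=\max_{a\le k\le x}\Big(V_{j+1}(k)-\sum_{i=k+1}^x\omega_j(i)\Big).
\]
As $\pi$ is symmetric, $V^*:=\max_{[a,b]}V_0$ has the law of $\cL_N(d)$. We add one more condition, which fails with probability at most $CNde^{-\theta B}\le Ce^{-\mu}$.
\begin{itemize}
\item[(G3)] $\omega_j(x)\le B$ for all $0\le j\le N-1$ and $x\in[a+1,b]$.
\end{itemize}
From the definitions,
\begin{equation}\label{step}
 \Gamma_j(x)\le\Gamma_j(x-1)+\omega_j(x)-2B\ind{x=0}.
\end{equation}
Under (G3), this implies for $j\ge1$ that
\begin{equation}\label{drop}
 \Gamma_{j-1}(x)\le\Gamma_j(x)-3B\le\Gamma_j(x-1)-2B.
\end{equation}

\medskip
{\em Step 4: conclusion.}
Assume (G1)--(G3). Suppose that $\ell_T(x_1)\ge y$ and $\ell_T(x_2)\le y'$ for some $T\le n$ and $a\le x_1<x_2\le b$. By \eqref{ellh}, $h_T(x_1)\ge\bar y$ and $h_T(x_2)\le(y'+N)/2$. In particular, $G_{N-1}(x_1)\ge\Gamma_{N-1}(x_1)$.

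We carry this inequality to the right. Suppose that $G_j(x-1)\ge\Gamma_j(x-1)$ for some $j\ge0$ and $x\le x_2$. If $x=0$, then $G_j(x)\ge\Gamma_j(x)$ by \eqref{crude}, \eqref{step}, and (G3). If $x\ne0$, we apply \eqref{key} with $u=\Gamma_j(x-1)$ and use \eqref{step}. We find that
\[
 G_j(x)\ge\Gamma_j(x)\qquad\text{or}\qquad G_{j-1}(x)\ge\Gamma_j(x-1)-2B.
\]
For $j\ge1$, the second alternative gives $G_{j-1}(x)\ge\Gamma_{j-1}(x)$ by \eqref{drop}. For $j=0$, it gives $\Gamma_0(x-1)\le2B$.

Thus either $\Gamma_0\le2B$ at some point of $[a,b]$, or for some $j\ge0$ we have $h_T(x_2)\ge G_j(x_2)\ge\Gamma_j(x_2)\ge\Gamma_0(x_2)$. In both cases $\min_{[a,b]}\Gamma_0\le h_T(x_2)+2B$. Consequently,
\[
 V^*\ge\bar y-h_T(x_2)-4BN\ge\frac v2-5BN\ge\frac v4,
\]
where the last inequality uses $v\ge CN\mu$. The proposition now follows from Lemma~\ref{lpp}.\qed

\subsection{Proof of Corollary~\ref{cont}}
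The total jump rate is at least $Nr(0)$, so $n(t)$ stochastically dominates a Poisson variable of mean $Nr(0)t$. To get the second assertion, apply \eqref{Htail} and \eqref{area} with $n=\lfloor Nr(0)t/2\rfloor$ and $\lambda=CN^{1/3}$.

For the first assertion, by Theorem~\ref{main}(b) and monotonicity in $n$, it remains to bound $n(t)/t$ from above in probability. Put
\[
 Q(x,u)=2N+2+|S^-(x,u-1)|+|S^+(x,u)|.
\]
By \eqref{sandwich} and \eqref{slope}, the $u$-th run at $x$ has at most $Q(x,u)$ jumps, and all of them are made with $|z|\le3Q(x,u)$. For fixed $N$, the variables $Q(x,u)$ have uniformly exponential tails.

Fix $\eta>0$. By Theorem~\ref{tails} there is $\lambda$ such that, for large $n$, with probability at least $1-\eta$ the first $n$ jumps belong to runs with $|x|\le\lambda n^{2/3}$ and $u\le\lambda n^{1/3}+1$. There are at most $C\lambda^2n$ such runs. Apply Markov's inequality to the sum of $Q\ind{3Q>z_0}$ over them, with $z_0$ a large integer. We see that with probability at least $1-2\eta$, at least $n/2$ of the first $n$ jumps are made with $|z|\le z_0$. Jumps of this kind occur at total rate at most $2Nr(z_0)$. Hence
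\[
 P(n(t)\ge n)\le2\eta+4Nr(z_0)t/n
\]
for large $n$, as required.\qed

\appendix
\section{Proofs of technical results}\label{app}

\begin{proof}[Proof of Lemma~\ref{chain}]
(a) Given $S_0=s$, we have $S_1=s-1+J$, where $P(J\ge k)=p_s\cdots p_{s+k-1}$. In particular, the chain is irreducible. Choose $i_0\ge1$ with $a:=p_{i_0}<1/2$. Then $p_i\le a$ for $i\ge i_0$, and $p_i\ge1-a$ for $i\le1-i_0$.

For $s\ge i_0$, $J$ is dominated by a geometric variable of mean $a/(1-a)<1$. For $s\le1-i_0$, $S_1$ dominates $\min\{s-1+J',1-i_0\}$, where $J'$ is geometric of mean $(1-a)/a>1$. Together with \eqref{mono}, this shows that for small $\theta$ the function $f(s)=e^{\theta s}+e^{-\theta s}$ satisfies $E_sf(S_1)\le\rho f(s)+C$ with some $\rho<1$. Iterating,
\begin{equation}\label{drift}
 E_sf(S_k)\le\rho^kf(s)+C'\qquad\text{for all }k\ge1.
\end{equation}
This is the moment bound.

Define the probability measure $\pi$ by $\pi(s)/\pi(s-1)=p_s/(1-p_s)$. It has full support and exponential tails, and we decrease $\theta$ if necessary. It is symmetric because $p_{1-s}=1-p_s$. Let $\chi(i)=\pi(i)+\pi(i-1)$, so that $\chi(i)p_i=\pi(i)$ and $\chi(i)(1-p_i)=\pi(i-1)$. Iterating the identity $\chi(i)=\pi(i)+\chi(i-1)p_{i-1}$ gives $\chi(i)=\sum_{s\le i}\pi(s)p_s\cdots p_{i-1}$. Multiplying by $1-p_i$ gives the stationarity equation at $i-1$.

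(b) Start two chains from $s$ and $s+1$. By \eqref{mono}, their difference stays in $\{0,1\}$. If $s=1-i_0$, they merge in one step when
\[
 \nu_s+\dots+\nu_{i_0-1}\le\cE_1<\nu_{s+1}+\dots+\nu_{i_0}.
\]
This has positive probability since $\nu_{i_0}>\nu_{1-i_0}$. Let $\Lambda$ be the finite set $\{s:(1-\rho)f(s)\le2C'\}$. By irreducibility, there are $k\in\N$ and $\varepsilon>0$ such that from each $s\in\Lambda$ the chains merge within $k$ steps with probability at least $\varepsilon$.

Consider the function which equals $f(s)+\kappa$ before merging and $0$ afterwards, where $s$ is the position of the lower chain. For large $\kappa$, its expectation contracts over $k$ steps by a fixed factor less than one. Outside $\Lambda$ this follows from \eqref{drift}, and on $\Lambda$ from \eqref{drift} and the choice of $k$. Hence the two chains differ at time $u$ with probability at most $Cf(s)e^{-cu}$. Summing over $-A\le s<A$ proves (b).

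(c) By (a), and by (b) with $A$ a small multiple of $u$, the chain started from $0$ differs at time $u$ from a stationary copy with probability at most $Ce^{-cu}$. Now use the moment bound and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lines}]
Write $\Phi(y)=y+S_y$ with $S_0=0$. The fourth derivative of $w\mapsto(1+w)^\alpha$ on $(-1,\infty)$ is negative for $\alpha\in(0,1)$ and positive for $\alpha\in(1,2)$. So this function lies below, respectively above, its cubic Taylor polynomial at $0$. Take $w=S_y/y$ and use Lemma~\ref{chain}(a),(c). We find an integer $y_0=y_0(\alpha)\ge1$ such that for $y>y_0$,
\begin{align}
 E\Phi(y)^\alpha&\le y^\alpha-c_\alpha y^{\alpha-2}, &&\alpha\in(0,1),\label{super}\\
 E\Phi(y)^\alpha&\ge y^\alpha+c_\alpha y^{\alpha-2}, &&\alpha\in(1,2).\label{sub}
\end{align}

Let $\alpha\in(0,1)$ and $f(y)=y^\alpha+\kappa\ind{y\ge1}$. We have $P(\Phi(y)=0)>0$ for every $y$. By \eqref{super}, we can thus choose $\kappa$ so that $Ef(\Phi(y))\le f(y)-c_\alpha y^{\alpha-2}$ for all $y\ge1$. For $Y=Y^{0,y}$ it follows that $f(Y)$ is a supermartingale and that
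\[
 c_\alpha E\sum_{x\ge0}Y(x)^{\alpha-2}\ind{Y(x)\ge1}\le f(y)\le C_\alpha y^\alpha.
\]
If $Y(d)>0$, then either $\sup Y>\sqrt d$ or the last sum is at least $d^{\alpha/2}$. Each of these events has probability at most $C_\alpha y^\alpha d^{-\alpha/2}$. This proves \eqref{surv}, and shows that $Y$ is a.s.\ absorbed at $0$.

Now let $\alpha\in(1,2)$. We may assume that $L$ is large. For $y_0<y<L$, replacing $\Phi(y)$ by $\Phi(y)\wedge2L$ changes the expectation in \eqref{sub} by at most $Ce^{-cL}\le c_\alpha y^{\alpha-2}$. So $(Y\wedge2L)^\alpha$, stopped when $Y$ leaves $(y_0,L)$, is a bounded submartingale. By optional stopping, a line started from $y_0+1$ reaches $[L,\infty)$ with probability at least $((y_0+1)^\alpha-y_0^\alpha)(2L)^{-\alpha}$. Since $P(\Phi(1)=y_0+1)>0$, we obtain \eqref{reach}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lpp}]
The law $\pi$ is symmetric and has exponential tails. So there is $t_0\in(0,1]$ such that $Ee^{2tW_1(1)}\le e^{Ct^2}$ for $0<t\le t_0$. Fix such a $t$, and let $L=\lceil t^{-2}\rceil$ and $k=\lfloor d/L\rfloor\le t^2d$. Let $O_{j,i}$ be the oscillation of $W_j$ on $[iL,(i+1)L]$. These variables are i.i.d., and Doob's inequality gives
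\[
 Ee^{tO_{j,i}}\le8Ee^{2tW_1(L)}\le C_0
\]
with $C_0\ge1$ independent of $t$.

Given $0\le x_0\le\dots\le x_N\le d$, put $i_j=\lfloor x_j/L\rfloor$. Then
\[
 \sum_{j=1}^N\big(W_j(x_j)-W_j(x_{j-1})\big)\le\sum_{j=1}^N\sum_{i=i_{j-1}}^{i_j}O_{j,i}.
\]
The right side has at most $k+N$ terms, and there are at most $2^{k+N+1}$ sequences $0\le i_0\le\dots\le i_N\le k$. Therefore
\[
 Ee^{t\cL_N(d)}\le2^{k+N+1}C_0^{k+N}\le e^{C(N+t^2d)}.
\]
Markov's inequality with $t=\min\{v/(2Cd),t_0\}$ completes the proof.
\end{proof}

\end{document}
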